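\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\ho}{\mathring h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\allowdisplaybreaks

\title{The optimal pinching constant for codimension reduction of translators in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete translating soliton $M^n\to\R^{n+p}$ of finite entropy satisfying
\[
|B|^2\leq\left(\frac{2}{n-1}-\varepsilon_0\right)|\bH|^2
\]
lies in an $(n+1)$-dimensional affine subspace, provided that $n$ exceeds a universal constant. In codimension two it suffices that $n\geq26$. The pinching constant is optimal: for every $n\geq4$ we construct a translator of finite entropy which spans $\R^{n+2}$ and satisfies $|B|^2<\frac2{n-1}|\bH|^2$. Without any entropy assumption, we improve the known constant $\frac4{3n}$ in every dimension $n\geq4$, reaching $\frac3{2n}$ for $n\geq6$ and $\frac5{3n}$ for $n\geq22$. The main step towards the optimal constant is a sharp classification of pinched self-shrinkers of large dimension.
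\end{abstract}

\maketitle

\section{Introduction}

Let $x:M^n\to\R^{n+p}$ be a complete, connected, immersed submanifold without boundary, with second fundamental form $B$ and mean curvature vector $\bH$. It is a \emph{translator} if
\[
\bH=\vec v^{\perp}
\]
for a unit vector $\vec v$. In that case $M_t=x(M)+t\vec v$ is an eternal mean curvature flow. It has \emph{finite entropy} if $\operatorname{Vol}(x^{-1}(B_r))\leq Cr^n$ for some $C$ and all Euclidean balls $B_r$. By Huisken's monotonicity formula \cite{Hu90}, this holds for every blow-up limit of a compact flow.

A submanifold is \emph{uniformly $c$-pinched} if $|B|^2\leq(c-\varepsilon_0)|\bH|^2$ for some $\varepsilon_0>0$. We say that a translator \emph{has codimension one} if either it is an $n$-plane parallel to $\vec v$, or $|\bH|>0$ and $x(M)$ lies in an $(n+1)$-dimensional affine subspace parallel to $\vec v$. We ask for the largest $c$ for which uniform $c$-pinching forces codimension one.

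Andrews and Baker \cite{AB} showed that quadratic pinching is preserved by the flow when $c\leq\frac4{3n}$. Within this range, codimension reduction was proved for singularity models by Naff \cite{Na} and Lynch \cite{Ly}, and for ancient flows in \cite{LNZ,Ch,Ru}. Impera, Rimoldi and Ruatta proved that every uniformly $\frac4{3n}$-pinched translator has codimension one \cite[Theorem 1.1]{IRR}, and they classified self-shrinkers at the same threshold \cite{IRR2}. Other, tensorial, conditions for compact flows appear in \cite{Chow,NV}.

The constant $\frac4{3n}$ comes from the preservation of pinching, which is not needed for a soliton. Our main result identifies the true threshold in large dimensions.

\begin{thm}[Optimal codimension reduction]\label{thm:main}
There is a universal integer $n_0\geq26$ with the following property. Let $x:M^n\to\R^{n+p}$ be a uniformly $\frac2{n-1}$-pinched translator of finite entropy. Assume one of the following:
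\begin{enumerate}
\item $n\geq n_0$, and $p$ is arbitrary;
\item $n\geq26$, and either $p=2$ or the normal bundle is flat.
\end{enumerate}
Then $x$ has codimension one.
\end{thm}

The constant cannot be increased, and uniform pinching cannot be weakened to strict pinching.

\begin{thm}[Sharpness]\label{thm:example}
For every $n\geq4$ there is an embedded translator $\mathbb S^1\times\R^{n-1}\to\R^{n+2}$, with finite entropy and flat normal bundle, which lies in no hyperplane and satisfies $|B|^2<\frac2{n-1}|\bH|^2$ everywhere.
\end{thm}

With no hypothesis other than those of \cite[Theorem 1.1]{IRR}, we obtain the following. Note that $a_n>\frac4{3n}$ in every case.

\begin{thm}[Codimension reduction without entropy bounds]\label{thm:free}
Set
\[
a_4=\frac7{20},\qquad a_5=\frac27,\qquad a_n=\frac3{2n}\quad(6\leq n\leq21),\qquad a_n=\frac5{3n}\quad(n\geq22).
\]
For $n\geq4$ and any $p$, every uniformly $a_n$-pinched translator has codimension one.
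\end{thm}

Known results on hypersurfaces then give a classification.

\begin{cor}[Rigidity]\label{cor:rigidity}
\begin{enumerate}
\item For $n\geq6$, a uniformly $\frac1{n-2}$-pinched translator is a plane or a bowl soliton. The same holds for $n=4,5$ under uniform $a_n$-pinching.
\item A non-flat translator as in Theorem \ref{thm:main} is a convex, noncollapsed hypersurface whose blow-down is $\mathbb S^k\times\R^{n-k}$ with $k\geq n/2$. Up to a Euclidean factor, it is a bowl soliton or one of the translators of Hoffman, Ilmanen, Mart\'in and White \cite{HIMW}.
\end{enumerate}
\end{cor}

The constant $\frac1{n-2}$ in (1) is optimal, because of the product of a bowl with a line. It was reached in \cite{IRR} for $n\geq8$.

We prove Theorem \ref{thm:main} by blowing down. The limit is the product of a line with a self-shrinker of dimension $n-1$, to which the next result applies.

\begin{thm}[Pinched self-shrinkers]\label{thm:shrinker}
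There is a universal integer $m_0$ with the following property. Let $\Sigma^m\to\R^{m+p}$ be connected and properly immersed, with $\bH=-x^\perp$ and $|B|^2<\frac2m|\bH|^2$. Assume that $m\geq m_0$, or that $m\geq25$ and either $p=2$ or the normal bundle is flat. Then $\Sigma$ is a round cylinder $\mathbb S^k(\sqrt k)\times\R^{m-k}$ with $m/2<k\leq m$.
\end{thm}

The products $\mathbb S^k(\sqrt k)\times\mathbb S^{m-k}(\sqrt{m-k})$ show that $\frac2m$ is optimal. For self-shrinkers contained in a sphere, the statement is the sharp first gap theorem for minimal submanifolds. This was recently proved for all $m\geq3$ by Ge, Jia and Li \cite{GJL}, by means of computer-verified sums of squares.

From \cite{GJL} and \cite{LZ} we take the idea of correcting Simons' identity by the divergence of a field which is cubic in $B$ and linear in $\nabla B$. Our correction comes from Berger's formula for symmetric tensors \cite{BE}. It leads to inequalities that can be checked by hand, and it leaves room for the terms which arise when $\bH$ is not parallel. We then show that the blow-down has multiplicity one, and conclude by a theorem of Colding and Minicozzi \cite{CM}. The proof of Theorem \ref{thm:free} is independent of this. It applies the Omori--Yau principle to Naff's quotient, as in \cite{IRR}, but with a denominator that need not be a supersolution.

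Two questions remain open. We do not compute $n_0$, and we do not determine the optimal constant below it; some restriction is necessary in Theorem \ref{thm:shrinker}, which fails for the Veronese surface. We also do not know whether the entropy assumption can be removed from Theorem \ref{thm:main}.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:deriv} contains derivative estimates. Theorem \ref{thm:free} is proved in Section \ref{sec:free}, and Theorem \ref{thm:shrinker} in Section \ref{sec:shrinkers}. Section \ref{sec:blowdown} studies the blow-down, Section \ref{sec:example} constructs the examples, and Section \ref{sec:proofs} completes the proofs. The algebraic inequalities are collected in Appendix \ref{sec:algebra}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Matrices and three-tensors}

For symmetric $m\times m$ matrices $U,E$ set
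\[
\Gamma(U,E)\doteq|U|^2|E|^2-\langle U,E\rangle^2-\tfrac12|[U,E]|^2 .
\]
If $E=\operatorname{diag}(a_1,\dots,a_m)$, then
\begin{equation}\label{eq:Gamma}
\Gamma(U,E)=\sum_{i<j}(a_iU_{jj}-a_jU_{ii})^2+\sum_{i\neq j}\Bigl(|E|^2-\tfrac12(a_i-a_j)^2\Bigr)U_{ij}^2\geq0 .
\end{equation}
The inequality of Li and Li \cite{LL} states that any symmetric matrices $A_\alpha$ satisfy
\begin{equation}\label{eq:LiLi}
\sum_{\alpha,\beta}\bigl(\langle A_\alpha,A_\beta\rangle^2+|[A_\alpha,A_\beta]|^2\bigr)\leq\frac32\Bigl(\sum_\alpha|A_\alpha|^2\Bigr)^2 .
\end{equation}

Let $T_{ijk}$ be a tensor, possibly vector-valued, which is symmetric in $i,j$. We write $T^s$ for its total symmetrization, $T^h\doteq T-T^s$, and $(\tr T)_i\doteq\sum_jT_{ijj}$. The cyclic sums of $T^h$ vanish, and therefore
\begin{equation}\label{eq:hook}
\{T\}\doteq\sum T_{ijk}T_{kji}=|T^s|^2-\tfrac12|T^h|^2,\qquad \tfrac12\sum(T_{ijk}-T_{kji})^2=\tfrac32|T^h|^2 .
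\end{equation}
If $E$ is trace-free, $V$ is a vector, and $T$ is trace-free in $i,j$, then
\begin{equation}\label{eq:trace}
|EV|^2\leq\frac{m-1}m|E|^2|V|^2,\qquad |T|^2\geq\frac{2m}{(m-1)(m+2)}|\tr T|^2 .
\end{equation}
For the second inequality, pair $T$ with $\frac12(\delta_{ik}V_j+\delta_{jk}V_i)-\frac1m\delta_{ij}V_k$, where $V=\tr T$. It is the algebraic fact behind the Kato inequalities of Huisken \cite{Hu84} and Lynch \cite{Ly}.

\subsection{The principal normal}

Consider an $m$-dimensional submanifold with $|\bH|>0$. Let $\nu=\bH/|\bH|$, let $\mathcal I$ be its orthogonal complement in the normal bundle, and let $\{\nu_\alpha\}$ be an orthonormal frame of $\mathcal I$. Greek indices always refer to this frame, and repeated indices are summed. Write
\[
B=h\otimes\nu+B_I,\qquad B_I=A_\alpha\otimes\nu_\alpha,\qquad\nabla^\perp\nu=\sigma=\sigma^\alpha\otimes\nu_\alpha .
\]
The $A_\alpha$ are trace-free. With $\ho$ the trace-free part of $h$, set
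\[
\lambda\doteq\frac{|\bH|^2}m,\qquad b\doteq|\ho|^2,\qquad y\doteq|B_I|^2,\qquad\text{so that}\quad|B|^2=\lambda+b+y .
\]
Let $D_{ijk}$ be the $\mathcal I$-component of $(\nabla^\perp_kB_I)_{ij}$. By Codazzi's equation,
\begin{equation}\label{eq:codazzi}
D_{ijk}+h_{ij}\sigma_k\ \text{ is totally symmetric},\qquad\tr D^\alpha=(|\bH|-h)\sigma^\alpha .
\end{equation}
As in \cite{IRR}, we put
\[
\mathcal S_I=\sum\langle A_\alpha,A_\beta\rangle^2,\quad\mathcal K_I=\sum|[A_\alpha,A_\beta]|^2,\quad\mathcal S_\nu=\sum\langle h,A_\alpha\rangle^2,\quad\mathcal K_\nu=\sum|[h,A_\alpha]|^2 .
\]
If $B_I\equiv0$ and $\sigma\equiv0$, then the span of the tangent space and $\nu$ is constant. The submanifold then lies in an $(m+1)$-dimensional affine subspace.

\section{Derivative estimates for translators}\label{sec:deriv}

On a translator, the heat operator of the flow acts on curvature quantities as $-\Delta_\rho$, where $\Delta_\rho=\Delta+\langle\vec v^\top,\nabla\,\cdot\,\rangle$. A pinched translator has bounded curvature, because $|\bH|\leq1$. Hence all derivatives of $B$ are bounded, by the interior estimates for the flow. Moreover, the Omori--Yau principle holds \cite[Section 3]{IRR}: for $\varphi\in C^2(M)$ bounded above, there are points along which $\varphi\to\sup\varphi$, $|\nabla\varphi|\to0$ and $\limsup\Delta_\rho\varphi\leq0$.

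The next lemma adapts the gradient estimate of Huisken and Sinestrari \cite{HS}.

\begin{lem}\label{lem:deriv}
If a translator satisfies $|B|^2\leq c|\bH|^2$ with $c<\frac3{n+2}$, then
\[
|\nabla B|\leq C|\bH|^2,\qquad|\nabla^2B|\leq C|\bH|^3 .
\]
In particular, either $B\equiv0$ or $|\bH|>0$ everywhere.
\end{lem}

\begin{proof}
The evolution equations of \cite{AB} give
\[
\Delta_\rho|\nabla^kB|^2\geq2|\nabla^{k+1}B|^2-C|\nabla^kB|\sum_{i+j+l=k}|\nabla^iB||\nabla^jB||\nabla^lB| .
\]
Fix $c'\in(c,\frac3{n+2})$ and let $f=c'|\bH|^2-|B|^2$, which is comparable to $|\bH|^2$. Since $|\nabla B|^2\geq\frac3{n+2}|\nabla\bH|^2$, we have $\Delta_\rho f\leq-\eta|\nabla B|^2+Cf^2$ for some $\eta>0$.

Set $Z=|\nabla B|-Kf$. Where $Z>0$ we have $f<|\nabla B|/K$, so for large $K$
\[
\Delta_\rho Z\geq(K\eta-C/K)|\nabla B|^2\geq Z^2 .
\]
The Omori--Yau principle, applied to $\max(Z,0)^3$, gives $Z\leq0$.

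Next set $Z=|\nabla^2B|^{4/3}+|\nabla B|^2-K|\bH|^4$. If $K$ is large, then at points where $Z>0$ both $Z$ and $\frac K2|\bH|^4$ are at most $|\nabla^2B|^{4/3}$. At such points the first estimate gives
\[
\Delta_\rho Z\geq2|\nabla^2B|^2-C|\bH|^2|\nabla^2B|^{4/3}-CK|\bH|^6\geq Z^{3/2}.
\]
So again $Z\leq0$. The last claim follows by integrating $|\nabla\bH|\leq C|\bH|^2$ along curves.
\end{proof}

\section{Codimension reduction without entropy bounds}\label{sec:free}

Let $x$ be as in Theorem \ref{thm:free}, and assume that $|\bH|>0$. The pinching reads $b+y\leq(s-n\varepsilon_0)\lambda$, where $s=na_n-1$. We choose $\kappa>s$ as follows:
\[
\begin{array}{c|cccc}
n&4&5&6,\dots,21&\geq22\\ \hline
s&2/5&3/7&1/2&2/3\\
\kappa&7/15&4/7&2/3&4/3
\end{array}
\]
In each case
\begin{equation}\label{eq:kappa}
2(n-1-2\kappa)^2\geq(n-1)(n+2)\kappa .
\end{equation}
It suffices to check this for $n=4,5,6,22$, since the ratio of the two sides increases with $n$. Define
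\[
f\doteq\kappa\lambda-b-y,\qquad u\doteq\frac yf,\qquad\beta\doteq\frac y{f+y},\qquad w\doteq\nabla\log|\bH|,
\]
and the tensors
\[
\widetilde D=D-B_I\otimes w,\qquad F=\langle\nabla^\perp\mathring B,\nu\rangle-\ho\otimes w,\qquad J=A_\alpha\otimes\sigma^\alpha .
\]

With $\mathcal R_I=\mathcal S_I+\mathcal K_I+\mathcal K_\nu$, the Simons identities of \cite[Section 5]{IRR} (see also \cite{Na}) read
\begin{align*}
\Delta_\rho|\bH|&=(|\sigma|^2-|h|^2)|\bH|,\\
\tfrac12\Delta_\rho y&=|D|^2-|J|^2-2\langle F,J\rangle-\mathcal R_I,\\
\tfrac12\Delta_\rho|B|^2&=|\nabla B|^2-|h|^4-\mathcal R_I-\mathcal K_\nu-2\mathcal S_\nu .
\end{align*}
For $L=\Delta_\rho+2\langle w,\nabla\,\cdot\,\rangle$ they imply
\begin{align*}
\frac{|\bH|^2}2L\frac y{|\bH|^2}&=|\widetilde D|^2-|J|^2-2\langle F,J\rangle-y|\sigma|^2+|h|^2y-\mathcal R_I,\\
-\frac{|\bH|^2}2L\frac f{|\bH|^2}&=|\widetilde D+\ho\otimes\sigma|^2+|F|^2-(b+y)|\sigma|^2+|h|^2y-\mathcal R_I-\mathcal K_\nu-2\mathcal S_\nu .
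\end{align*}
Hence, where $y>0$,
\begin{equation}\label{eq:logu}
\tfrac12L\log u=\frac{f+y}{fy}(\mathcal R+\mathcal G)-\tfrac12|\nabla\log u|^2-\Bigl\langle\nabla\log u,\nabla\log\frac f{|\bH|^2}\Bigr\rangle,
\end{equation}
with
\begin{align*}
\mathcal R&=|h|^2y-\mathcal R_I-\beta(\mathcal K_\nu+2\mathcal S_\nu),\\
\mathcal G&=|\widetilde D+\beta\ho\otimes\sigma|^2+\beta\bigl|F-\tfrac fyJ\bigr|^2-\tfrac fy|J|^2-(y+\beta^2b)|\sigma|^2 .
\end{align*}

\begin{lem}\label{lem:RG}
Where $y>0$, we have $\mathcal R\geq\frac32\varepsilon_0|\bH|^2y$ and $\mathcal G\geq0$.
\end{lem}

\begin{proof}
By homogeneity we may take $\lambda=1$ at the point considered. Then $T\doteq f+y=\kappa-b$.

\emph{Reaction terms.} By \eqref{eq:Gamma}, $\mathcal K_\nu+2\mathcal S_\nu\leq2by$. Together with \eqref{eq:LiLi} and $y\leq s-b-n\varepsilon_0$, this gives
\[
\frac{\mathcal R}y\geq1-b-\frac32y-\frac{2by}{\kappa-b}\geq\frac32n\varepsilon_0+\frac{3b^2-(2+s-\kappa)b+(2-3s)\kappa}{2(\kappa-b)} .
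\]
For $n\leq21$ the last numerator has negative discriminant, so the claim holds.

For $n\geq22$, apply \eqref{eq:LiLi} to the family consisting of $\ho$ and the $A_\alpha$. This gives $\mathcal R_I+\mathcal K_\nu+2\mathcal S_\nu\leq\frac32y^2+3by+\frac12b^2$. Average this inequality and $\mathcal R_I\leq\frac32y^2+2by$ with weights $\beta$ and $1-\beta$. Since $2y+b\leq\kappa-b$, we obtain
\[
\frac{\mathcal R}y\geq1-b-\frac32y-\frac{b(2y+b)}{2(\kappa-b)}\geq1-\frac32(b+y)\geq\frac32n\varepsilon_0 .
\]

\emph{Gradient terms.} By Codazzi's equation,
\begin{align*}
\tr(\widetilde D+\beta\ho\otimes\sigma)^\alpha&=\bigl(\tfrac{n-1}n|\bH|-(1-\beta)\ho\bigr)\sigma^\alpha-A_\alpha w,\\
\tr\bigl(F-\tfrac fyJ\bigr)&=\bigl(\tfrac{n-1}n|\bH|-\ho\bigr)w-\tfrac fyA_\alpha\sigma^\alpha .
\end{align*}
Put $\ell=\sqrt{n-1}$, $\gamma=\ell-\sqrt b$ and $r=\sqrt{\gamma^2+T}$. By \eqref{eq:trace} and $|J|^2\leq y|\sigma|^2$,
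\[
\mathcal G\geq\frac2{n+2}\Bigl(X_1^2+\frac{X_2^2}T\Bigr)-(T+\beta^2b)|\sigma|^2,
\]
for some numbers
\[
X_1\geq\bigl(\ell-(1-\beta)\sqrt b\bigr)|\sigma|-\sqrt y|w|,\qquad X_2\geq\gamma\sqrt y|w|-(1-\beta)T|\sigma| .
\]
The Cauchy--Schwarz inequality eliminates $w$:
\begin{equation}\label{eq:elim}
\Bigl(X_1^2+\frac{X_2^2}T\Bigr)^{1/2}\geq\frac{\gamma X_1+X_2}r\geq\Bigl(\beta\frac{\gamma\ell}r+(1-\beta)\frac{r^2-2T}r\Bigr)|\sigma| .
\end{equation}
Now $\kappa r^2-\ell^2T=(\kappa-\ell\sqrt b)^2\geq0$. With $K=(\ell^2-2\kappa)/(\ell\sqrt\kappa)$, it follows that
\[
\frac{\gamma\ell}r\geq\sqrt{\ell^2-\kappa}\geq K\sqrt\kappa,\qquad\frac{r^2-2T}r\geq K\sqrt T .
\]
By convexity in $\beta$, we have $\beta\sqrt\kappa+(1-\beta)\sqrt T\geq\sqrt{T+\beta^2b}$. So the right-hand side of \eqref{eq:elim} is at least $K\sqrt{T+\beta^2b}\,|\sigma|$. Finally, \eqref{eq:kappa} says that $2K^2\geq n+2$.
\end{proof}

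\begin{proof}[Proof of Theorem \ref{thm:free}]
By Lemma \ref{lem:deriv} we may assume $|\bH|>0$. The same lemma bounds $|w|$ and $|\nabla\log f|$ by $C|\bH|$. By \eqref{eq:logu}, Lemma \ref{lem:RG} and Young's inequality,
\[
\Delta_\rho\log u\geq2\varepsilon_0|\bH|^2-C|\nabla\log u|^2\qquad\text{where }u>0.
\]
Also $\Delta_\rho\log|\bH|\geq-C|\bH|^2$. So for small $\eta>0$ the bounded smooth function $\omega=u|\bH|^\eta$ satisfies
\[
\Delta_\rho\log\omega\geq\varepsilon_0|\bH|^2-C|\nabla\log\omega|^2\qquad\text{where }\omega>0 .
\]
Suppose that $\sup\omega>0$. Since $u$ is bounded, $|\bH|$ is bounded away from zero along an Omori--Yau sequence for $\omega$. This contradicts the last inequality. Hence $B_I\equiv0$. The translator equation gives $\nabla^\perp\bH=-B(\cdot,\vec v^\top)$, so $\sigma\equiv0$ as well. Thus $x(M)$ lies in an $(n+1)$-dimensional affine subspace, which is parallel to $\vec v=\vec v^\top+\bH$.
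\end{proof}

\section{Quadratically pinched self-shrinkers}\label{sec:shrinkers}

Let $\Sigma^m$ be as in Theorem \ref{thm:shrinker}, so that $b+y<\lambda$. Let $\delta X=\operatorname{div}X-\langle X,x^\top\rangle$ be the divergence with respect to the weight $e^{-|x|^2/2}$. We use the same symbol for tensors.

The volume of $\Sigma$ grows polynomially \cite{DX}. So do $B$ and $\nabla B$, by $|B|\leq|\bH|\leq|x|$ and the interior estimates for the flow. A cutoff argument therefore shows:
\begin{equation}\label{eq:stokes}
\text{if $|X|$ has polynomial growth and $\delta X\geq0$, then $\delta X\equiv0$.}
\end{equation}
We shall construct such a field with $\delta X>0$ wherever $y>0$.

\subsection{Weitzenb\"ock identities}

Set
\begin{gather*}
z\doteq\frac{x^\top}{\sqrt m},\qquad\mu\doteq\frac{|x|^2}m=\lambda+|z|^2,\\
Q\doteq\sum A_\alpha^2,\qquad U\doteq Q-\frac ymg,\qquad\cE\doteq\mathcal S_I+\mathcal K_I-y^2 .
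\end{gather*}
By \eqref{eq:LiLi}, $\cE\leq\frac12y^2$. Differentiating $\bH=-x^\perp$ gives $\nabla^\perp\bH=B(\cdot,x^\top)$, that is, $\delta B=0$. The $\mathcal I$-components of these equations are
\begin{equation}\label{eq:first}
\sqrt\lambda\,\sigma^\alpha=A_\alpha z,\qquad(\delta B_I)^\alpha=-h\sigma^\alpha .
\end{equation}
Moreover, every function $\psi$ satisfies
\begin{equation}\label{eq:radial}
\delta\bigl(m^{-1/2}\psi z\bigr)=(1-\mu)\psi+m^{-1/2}\langle\nabla\psi,z\rangle .
\end{equation}

\begin{lem}\label{lem:weitz}
Define vector fields by
\[
Y_k=(A_\alpha)_{ij}D^\alpha_{kji}+(A_\alpha h\sigma^\alpha)_k,\qquad Y'_k=U_{ij}\nabla_iU_{kj}-U_{kj}(\delta U)_j,
\]
and put $\Omega=\sum\langle\sigma^\alpha,[A_\alpha,A_\beta]\sigma^\beta\rangle$. Then $|\Omega|\leq y|\sigma|^2$, and
\begin{align}
\delta Y&=|D|^2-(\lambda+b)|\sigma|^2-\Omega+(1-b-y)y+\sum\Gamma(A_\alpha,\ho)-\cE,\label{eq:Y}\\
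\delta Y'&=\{\nabla U\}-|\delta U|^2+(1-b-y)|U|^2+\Gamma(U,\ho)+\sum\Gamma(U,A_\alpha).\label{eq:Yp}
\end{align}
\end{lem}

\begin{proof}
Let $V$ be a symmetric $2$-tensor with values in a metric bundle of curvature $R'$. Let $E$ run over $h$ and the $A_\alpha$. Gauss' equation gives $\operatorname{Ric}+\nabla^2\frac{|x|^2}2=g-\sum E^2$. Commuting derivatives, and using Gauss' equation again, we obtain the weighted form of Berger's formula:
\begin{align*}
\delta\bigl(V_{ij}\nabla_iV_{\cdot j}-V_{\cdot j}(\delta V)_j\bigr)={}&\{\nabla V\}-|\delta V|^2+|V|^2\\
&-\sum_E\bigl(|\langle V,E\rangle|^2+\tfrac12|[V,E]|^2\bigr)+\langle V_{ij},R'_{ki}V_{kj}\rangle .
\end{align*}
If $V$ is trace-free, $h$ may be replaced by $\ho$. Taking $V=U$ gives \eqref{eq:Yp}.

Now take $V=B_I$. The curvature of $\mathcal I$ is
\[
\langle R'_{ki}\nu_\beta,\nu_\alpha\rangle=[A_\alpha,A_\beta]_{ki}+\sigma^\alpha_k\sigma^\beta_i-\sigma^\beta_k\sigma^\alpha_i,
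\]
so the last term equals $-\frac12\mathcal K_I-\Omega$. By \eqref{eq:codazzi}, $\{D\}=|D|^2-|h|^2|\sigma|^2+|h\sigma|^2$. Together with \eqref{eq:first}, this proves \eqref{eq:Y}.

Finally, by \eqref{eq:Gamma}, the skew matrix $[A_\alpha,A_\beta]$ has operator norm at most $|A_\alpha||A_\beta|$. This bounds $\Omega$.
\end{proof}

\subsection{The commuting case}

\begin{prop}\label{prop:commuting}
If $m\geq25$ and the $A_\alpha$ commute at every point, then $B_I\equiv0$.
\end{prop}

\begin{proof}
Here $\Omega=0$ and $\cE\leq0$. Put $X=Y-m^{-1/2}yz$ and $D'=D-m^{-1/2}B_I\otimes z$. By \eqref{eq:radial} and \eqref{eq:Y},
\[
\delta X\geq\bigl(|D'|^2-b|\sigma|^2\bigr)+\bigl(\tfrac{m-1}my|z|^2-\lambda|\sigma|^2\bigr)+(\lambda-b-y)y .
\]
The second bracket is nonnegative by \eqref{eq:first} and \eqref{eq:trace}. Since $\tr D'=(\frac{m-2}m|\bH|-\ho)\sigma$ and $b\leq\lambda$, \eqref{eq:trace} also gives
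\[
|D'|^2\geq\frac{2(m-2-\sqrt{m-1})^2}{(m-1)(m+2)}\lambda|\sigma|^2\geq\lambda|\sigma|^2\qquad\text{for }m\geq25 .
\]
So the first bracket is nonnegative too, and \eqref{eq:stokes} forces $y\equiv0$.
\end{proof}

\subsection{Arbitrary codimension}

In general $\cE$ can be positive, and we compensate for it with \eqref{eq:Yp}. In this subsection all constants, including those in the $O$-notation, are independent of $m$, $p$ and $\Sigma$.

\begin{prop}\label{prop:general}
If $m$ is larger than a universal constant, then $B_I\equiv0$.
\end{prop}

\begin{proof}
\emph{Step 1: the vector field.} Set
\[
\chi=\frac{2\mu}{1+\mu},\qquad\Lambda=1-\chi(1-\mu)=\mu+\frac{(1-\mu)^2}{1+\mu} .
\]
Then $\Lambda\geq\max\{\mu,\frac12\}$, $0\leq\chi\leq2$, and $|\nabla\chi|+|\nabla\Lambda|=O(m^{-1/2}|z|)$. Define
\[
\phi=\frac{\Lambda+3y}4,\qquad\gamma=2+m^{-1/2},\qquad\psi=\phi y+\gamma|U|^2,\qquad X=\phi Y+\gamma Y'-m^{-1/2}\chi\psi z .
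\]
Put $f=\Lambda-b-y-|z|^2$. Then $f\geq\lambda-b-y>0$ and $\phi=y+\frac14(b+f+|z|^2)$. By Lemma \ref{lem:weitz} and \eqref{eq:radial}, we have $\delta X=\mathcal R+\mathcal G$, where now
\begin{align*}
\mathcal R={}&f\bigl(\psi-\tfrac14\cE\bigr)+\Bigl[\gamma\sum\Gamma(U,A_\alpha)-y\cE\Bigr]+\Bigl[\phi\sum\Gamma(A_\alpha,\ho)+\gamma\Gamma(U,\ho)-\tfrac14b\cE\Bigr],\\
\mathcal G={}&\phi\bigl(|D|^2-(\lambda+b)|\sigma|^2-\Omega\bigr)+\langle\nabla\phi,Y\rangle+\gamma\bigl(\{\nabla U\}-|\delta U|^2\bigr)\\
&+\bigl(\psi-\tfrac14\cE\bigr)|z|^2-m^{-1/2}\langle\nabla(\chi\psi),z\rangle .
\end{align*}
Since $\phi\geq y$, both square brackets are nonnegative by Lemma \ref{lem:excess}. Hence $\mathcal R\geq\frac78fy^2$. By \eqref{eq:stokes}, it remains to prove that $\mathcal G\geq0$.

\emph{Step 2: the leading part of $\mathcal G$.} Let $\varsigma^\alpha=A_\alpha z=\sqrt\lambda\sigma^\alpha$, and define $T$ by
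\[
D_{ijk}=T_{ijk}+m^{-1/2}(\delta_{ik}\varsigma_j+\delta_{jk}\varsigma_i).
\]
By \eqref{eq:codazzi}, $T+\ho\otimes\sigma$ is totally symmetric and $\tr T=-2m^{-1/2}\varsigma-\ho\sigma$. Note that $b|\sigma|^2\leq|\varsigma|^2=Q(z,z)\leq y|z|^2$.

Put $d^\alpha=\ho\sigma^\alpha$ and $\mathcal N^2=|T|^2+y|z|^2$. Define $\xi,\xi',a,P,N,S$ from $A_\alpha$, $T$ and $d$ as in Lemma \ref{lem:gradient}. Then
\[
|D|^2=|T|^2+2\lambda|\sigma|^2+O(m^{-1/2}\mathcal N^2).
\]
Using $\tr A_\alpha=0$ and \eqref{eq:first}, we find that up to errors of norm $O(m^{-1/2}\sqrt y\,\mathcal N)$,
\begin{gather*}
\tfrac12\nabla y\approx\xi,\qquad Y\approx\xi'+a,\qquad\delta U=\delta Q-\tfrac1m\nabla y+m^{-1/2}yz\approx\xi'-a,\\
\nabla_kU_{ij}\approx P_{ijk}+m^{-1/2}\bigl(\delta_{ik}(Qz)_j+\delta_{jk}(Qz)_i\bigr).
\end{gather*}
The quantities $\xi,\xi',a,P,Qz$ are $O(\sqrt y\,\mathcal N)$. So are the two traces of $P$, namely $2\xi$ and $\xi'+A_\alpha\tr T^\alpha$. Therefore
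\[
\{\nabla U\}=\{P\}+|Qz|^2+O(m^{-1/2}y\mathcal N^2).
\]

Since $\Lambda\geq\max\{y,\frac12\}$, the last term of $\mathcal G$ and $\langle\nabla\Lambda,Y\rangle$ are $O(m^{-1/2}\Lambda\mathcal N^2)$. We also have
\[
(\lambda+b)|\sigma|^2+\Omega\leq2\lambda|\sigma|^2,\qquad|U|^2|z|^2\geq|Qz|^2-\tfrac1my^2|z|^2,\qquad\cE\leq\tfrac12y^2 .
\]
It follows that $\mathcal G\geq\mathcal G_0-Cm^{-1/2}\Lambda\mathcal N^2$, where
\begin{align*}
\mathcal G_0&=\phi|T|^2+\tfrac32\langle\xi,\xi'+a\rangle+2\{P\}-2|\xi'-a|^2+\Lambda Z,\\
\Lambda Z&=\bigl(\phi y-\tfrac18y^2\bigr)|z|^2+4|Qz|^2 .
\end{align*}

\emph{Step 3: positivity.} Let $\theta=y/\Lambda\in[0,1]$. We have $\phi=\frac14(1+3\theta)\Lambda$ and $|T|^2=N^2+\frac23S^2$. So Lemma \ref{lem:gradient} gives
\begin{equation}\label{eq:G0}
\Lambda^{-1}\mathcal G_0\geq\tfrac14N^2-3\theta NS-\bigl(3\theta-\tfrac16\bigr)S^2-\tfrac{28}5\theta|d|^2+Z .
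\end{equation}
By \eqref{eq:hook}, $S^2=b|\sigma|^2-|d|^2$. Since $b/\lambda\leq1-y/\lambda\leq1-\theta$,
\begin{equation}\label{eq:source}
S^2+|d|^2\leq(1-\theta)Q(z,z).
\end{equation}

Write $Q(z,z)=t\Lambda|z|^2$ with $0\leq t\leq\theta$. Then $Z\geq(\frac14\theta+\frac58\theta^2+4t^2)\Lambda|z|^2$. Using $\theta-t\geq\theta(\theta-t)$, we get
\[
\tfrac14\theta+\tfrac58\theta^2+4t^2-t\bigl(\tfrac14+\tfrac{10}3\theta\bigr)\geq\tfrac78\theta^2-\tfrac{43}{12}\theta t+4t^2\geq0 .
\]
Hence
\begin{equation}\label{eq:Z}
Z\geq\bigl(\tfrac14+\tfrac{10}3\theta\bigr)Q(z,z),\qquad Z\geq\tfrac14y|z|^2 .
\end{equation}

On $[0,1]$ we have the strict inequalities
\[
(1-\theta)\bigl(9\theta^2+3\theta-\tfrac16\bigr)<\tfrac14+\tfrac{10}3\theta,\qquad\tfrac{28}5\theta(1-\theta)<\tfrac14+\tfrac{10}3\theta .
\]
The first follows from $6\theta^2-9\theta^3\leq\frac{32}{81}<\frac5{12}$, and the second from $(\frac{34}{15})^2<\frac{28}5$. So there is a universal $\eta\in(0,1)$ with
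\[
(1-\theta)\max\Bigl\{\frac{9\theta^2}{1-\eta}+3\theta-\frac16,\ \frac{28}5\theta\Bigr\}\leq(1-\eta)\Bigl(\frac14+\frac{10}3\theta\Bigr).
\]
Insert $3\theta NS\leq\frac{1-\eta}4N^2+\frac{9\theta^2}{1-\eta}S^2$ in \eqref{eq:G0}, and use \eqref{eq:source} and \eqref{eq:Z}. The result is
\[
\Lambda^{-1}\mathcal G_0\geq\tfrac\eta4\bigl(N^2+y|z|^2\bigr)\geq\tfrac\eta8\mathcal N^2 .
\]
Thus $\mathcal G\geq0$ as soon as $Cm^{-1/2}\leq\eta/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shrinker}]
The $A_\alpha$ commute if $p=2$ or the normal bundle is flat. So Propositions \ref{prop:commuting} and \ref{prop:general} give $B_I\equiv0$, and then $\sigma\equiv0$ by \eqref{eq:first}. Thus $\Sigma$ is a mean convex hypersurface, and we finish as in \cite{Hu90}. Simons' identity gives
\[
\delta\Bigl(|\bH|^2\nabla\frac{|h|^2}{|\bH|^2}\Bigr)=2|\bH|^2\Bigl|\nabla\frac h{|\bH|}\Bigr|^2 .
\]
By \eqref{eq:stokes}, $\nabla h=h\otimes\nabla\log|\bH|$. The pinching implies $\operatorname{rank}h\geq2$, so Codazzi's equation forces $\nabla h=0$. By \cite{La}, $\Sigma$ covers a round cylinder $\mathbb S^k\times\R^{m-k}$. Since $\frac1k<\frac2m$, this cylinder is simply connected. Its radius and axis are determined by $\bH=-x^\perp$.
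\end{proof}

\section{The blow-down of a pinched translator}\label{sec:blowdown}

Set $n_0=\max\{m_0+1,26\}$, and let $x$ be a non-flat translator as in Theorem \ref{thm:main}. Then $|B|^2\leq\frac1{12}|\bH|^2$, and Lemma \ref{lem:deriv} applies. Bounded curvature and finite entropy imply that $x$ is proper. We parametrize $M_t$ so that it moves in the normal direction, and write $\tau=-t$. Norms and integrals are taken on the abstract manifold, so different sheets are counted separately.

\begin{lem}\label{lem:blowdown}
Let $\epsilon_j\to0$. A subsequence of the flows $M^j_t=\epsilon_jM_{t/\epsilon_j^2}$ converges smoothly, as proper immersions, on compact subsets of $\R^{n+p}\times(-\infty,0)$. The limit is nonempty. Each of its components is a static plane through the origin or a shrinking cylinder $\mathbb S^k(\sqrt{2k\tau})\times\R^{n-k}$ with $k\geq n/2$.
\end{lem}

\begin{proof}
Finite entropy and the monotonicity formula show that, for every compact set $K'\subset\R^{n+p}\times(-\infty,0)$,
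\begin{equation}\label{eq:defect}
\iint_{M^j\cap K'}\Bigl|\bH+\frac{x^\perp}{2\tau}\Bigr|^2\longrightarrow0 .
\end{equation}

We first bound the curvature on a compact set $K$ in the interior of $K'$. Fix $L=1+2\sup_{K'}|x|/\tau$ and any $L'>L$. Lemma \ref{lem:deriv} gives scale-invariant bounds for $\nabla|\bH|^{-1}$ and $\partial_t|\bH|^{-2}$. So a point of $M^j\cap K'$ with $L\leq|\bH|\leq L'$ has a parabolic neighbourhood of definite volume on which the integrand of \eqref{eq:defect} is bounded away from zero. By \eqref{eq:defect}, applied to a slightly larger set, no such point exists for large $j$.

Consequently, the part of $M^j$ where $|\bH|>L$ is itself a properly immersed flow in the interior of $K'$. On this part $\inf|\bH|\to\infty$, so by \eqref{eq:defect} its space-time volume tends to zero. If it met $K$, the local monotonicity formula \cite[Chapter 4]{Ec} would bound that volume from below. Hence $|\bH|\leq L$ on $K$ for large $j$.

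Interior estimates and the area bounds now give smooth subconvergence \cite{Br}. The limit is self-shrinking by \eqref{eq:defect}, and it is nonempty because its Gaussian area is at least one. It inherits the pinching and the bound $|\nabla B|\leq C|\bH|^2$. Hence each component is flat or has $|\bH|>0$. On $M^j$ we have $\vec v^\perp=\epsilon_j\bH$, so $\vec v$ is tangent to the limit. Every component therefore splits off the line $\R\vec v$. Theorem \ref{thm:shrinker}, with $m=n-1$, applies to the non-flat cross-sections.
\end{proof}

Distinct components of the limit might have the same image. The next result excludes this, as well as any other disconnected limit.

\begin{prop}\label{prop:one}
Every limit in Lemma \ref{lem:blowdown} has exactly one component.
\end{prop}

\begin{proof}
\emph{Step 1: a weighted energy estimate.} Let $q$ be the maximum of $|B(e,\cdot)|^2$ over unit vectors $e$. A solution of $\partial_tu=\Delta u$ on the flow satisfies
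\[
(\partial_t-\Delta)|\nabla u|^2\leq2q|\nabla u|^2 .
\]
For $\Phi_a=\tau^{-n/2}e^{-a|x|^2/4\tau}$ and $\Box^*=\partial_t+\Delta-|\bH|^2$, a computation gives
\[
\frac{\Box^*\Phi_a}{\Phi_a}=\frac{(1-a)n}{2\tau}-\frac{a(1-a)|x|^2}{4\tau^2}-\Bigl|\bH+\frac{ax^\perp}{2\tau}\Bigr|^2 .
\]
This is nonpositive for $a=1$, and at most $\frac n{4\tau}-\frac{|x|^2}{32\tau^2}-\frac13|\bH|^2$ for $a=\frac12$. Choose $\epsilon>0$ with $\epsilon n\Phi_{1/2}\leq\Phi_1$ on $\{|x|^2\leq8n\tau\}$. Then $\Psi=\Phi_1+\epsilon\Phi_{1/2}$ satisfies
\[
\Box^*\Psi\leq\frac\Psi{4\tau}-\frac\epsilon3|\bH|^2\Phi_{1/2}.
\]

Choose $R$ so that $\Psi\leq2\epsilon\Phi_{1/2}$ on $\{|x|\geq R\sqrt\tau\}$. In that region $2q\Psi\leq\frac\epsilon3|\bH|^2\Phi_{1/2}$, because $q\leq\frac1{12}|\bH|^2$. On a limit cylinder $q=\frac1{2k\tau}$ with $k\geq13$. So Lemma \ref{lem:blowdown} gives $T_0$ such that $2q\leq\frac1{4\tau}$ on $\{|x|\leq R\sqrt\tau\}$ for $\tau\geq T_0$. Thus $\Box^*\Psi+2q\Psi\leq\frac1{2\tau}\Psi$ for $\tau\geq T_0$.

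Let $u$ be the bounded solution with smooth, compactly supported data at time $-T$. The flow has bounded geometry, so the derivatives of $u$ are bounded on finite time intervals, and we may integrate by parts. We find that $I(\tau)=\int_{M_{-\tau}}|\nabla u|^2\Psi$ obeys
\begin{equation}\label{eq:energy}
I(\tau)\leq(T/\tau)^{1/2}I(T),\qquad T_0\leq\tau\leq T .
\end{equation}

\emph{Step 2: separating two sheets.} Suppose that a limit has two components $\Sigma_1,\Sigma_2$. Fix a large $L$, and let $T=\epsilon_j^{-2}$ with $j$ large. On the sheet of $M_{-T}$ which approximates $\Sigma_1$, let $u$ be a cutoff function which equals $1$ for $|x|\leq L\sqrt T$ and $0$ for $|x|\geq2L\sqrt T$. Set $u=0$ on the rest of $M_{-T}$. Then $TI(T)\leq CL^{-2}$. Here and below, $C$ is independent of $L$ and $j$.

Enlarge $T_0$ so that, for $\tau\geq T_0$, the region $\{|x|\leq10\sqrt{n\tau}\}$ is smoothly close at scale $\sqrt\tau$ to one of the limits of Lemma \ref{lem:blowdown}. Interior estimates and \eqref{eq:energy} give
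\begin{equation}\label{eq:osc}
\sqrt\tau|\nabla u|+\tau|\partial_tu|\leq CL^{-1}(\tau/T)^{1/4}\qquad\text{for }|x|\leq5\sqrt{n\tau},\quad T_0\leq\tau\leq T .
\end{equation}
This is valid up to the initial time, because the data are locally constant in that region.

Any point with $|x|\leq2\sqrt{n\tau}$ at time $-\tau$ can be joined to a point with $|x|\leq2\sqrt{n\tau/2}$ at time $-\tau/2$. Indeed, follow the flow, and then move a distance at most $C\sqrt\tau$ along the sheet. The path stays in the region of \eqref{eq:osc}.

Start on each of the two sheets at time $-T$, and repeat this until $\tau\in[T_0,2T_0]$. By \eqref{eq:osc}, the changes of $u$ are dominated by a geometric series with sum $CL^{-1}$. So the values of $u$ at the two endpoints differ by at least $1-CL^{-1}$. We fix $L$ so that this is at least $\frac12$.

On the other hand, by properness the endpoints lie in a compact connected subset of $M$ which does not depend on $j$. By \eqref{eq:energy}, $I\to0$ uniformly on $[T_0,4T_0]$ as $j\to\infty$. Interior estimates then give $\nabla u\to0$ on that subset for $\tau\in[T_0,2T_0]$. This is a contradiction.
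\end{proof}

\section{Translators of codimension two}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $k_1=1$ and $k_2=l=n-2$. A curve $(r_1,r_2,z)$ in $\R^3$ generates the submanifold
\[
\{(r_1\omega_1,r_2\omega_2,z):\ \omega_i\in\mathbb S^{k_i}\}\subset\R^2\times\R^{n-1}\times\R .
\]
Its second fundamental form is diagonal. The entries are the curvature vector $\vec\kappa$ of the curve, and $-e_i^\perp/r_i$ with multiplicity $k_i$. In particular, the normal bundle is flat. It translates in the $z$-direction exactly when $\vec\kappa=(e_3+\sum k_ie_i/r_i)^\perp$.

\emph{Existence.} We start at $(a,0,0)$ with $a$ large. Put $\epsilon=1/a$, and regard $\mathbf u=(r_1-a,z)$ as a function of $r=r_2$. The equation becomes
\[
\frac{\mathbf u_{rr}}{1+|\mathbf u_r|^2}+\frac lr\mathbf u_r=G\doteq\Bigl(\frac\epsilon{1+\epsilon u_1},1\Bigr),\qquad\mathbf u(0)=\mathbf u_r(0)=0 .
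\]
Its integral form is
\[
\mathbf u_r(r)=r^{-l}\int_0^rt^l\Bigl[(1+|\mathbf u_r|^2)G-\frac lt|\mathbf u_r|^2\mathbf u_r\Bigr]dt .
\]
On a short interval this defines a contraction for the norm $\sup|\mathbf u_r|/r$. The solution depends smoothly on $\epsilon$. It generates a $C^2$ translator, which is smooth by elliptic regularity.

For $\epsilon=0$ we obtain the profile of the $(n-1)$-dimensional bowl. For $\epsilon>0$ both components of $\mathbf u$ are initially increasing, and we take $z$ as the parameter:
\begin{equation}\label{eq:ode}
r_i''=W\Bigl(\frac{k_i}{r_i}-r_i'\Bigr),\qquad W=1+r_1'^2+r_2'^2 .
\end{equation}
By \eqref{eq:ode}, the $r_i'$ remain positive, and they are bounded away from $z=0$. So the solution exists for all $z>0$. It generates a complete embedded translator $\mathbb S^1\times\R^{n-1}$ whose affine span is $\R^{n+2}$. The entropy is finite, since the horizontal slices are products of round spheres and $W$ is bounded for $z\geq1$.

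\emph{Asymptotics.} All estimates below hold for $z\geq1$, uniformly for large $a$. Set $\varrho_i=r_i^2/k_i$ and $\zeta_i=r_ir_i'/k_i-1$. Then
\[
\varrho_i'=2(1+\zeta_i),\qquad\zeta_i'=\frac{r_i'^2}{k_i}-W\zeta_i,\qquad\frac{r_i'^2}{k_i}=\frac{(1+\zeta_i)^2}{\varrho_i}.
\]
Smooth dependence on $\epsilon$ gives $r_1'(1)=O(1/a)$, so the $\zeta_i(1)$ are bounded. Hence $\zeta_i\geq-Ce^{-z}$, and therefore $\varrho_i\geq cz$. Now \eqref{eq:ode} gives $r_i'=O(z^{-1/2})$. It follows that
\[
W=1+O(z^{-1}),\qquad\zeta_i=O(z^{-1}),\qquad\varrho_2\leq Cz,\qquad r_i''=O(z^{-3/2}).
\]
Then $(\zeta_i-\varrho_i^{-1})'=-(\zeta_i-\varrho_i^{-1})+O(z^{-2})$, so $\zeta_i=\varrho_i^{-1}+O(z^{-2})$. The difference $d=\varrho_1-\varrho_2$ therefore satisfies
\[
d'=-\frac{2d}{\varrho_1\varrho_2}+O(z^{-2}),\qquad d(1)\geq a^2-C .
\]
Since $\varrho_1\varrho_2\geq cz^2$, we conclude that $d\geq ca^2$ for large $a$.

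\emph{Pinching.} The estimates above give
\[
|B|^2=\frac1{\varrho_1}+\frac1{\varrho_2}+O(z^{-2}),\qquad|\bH|^2=1-\frac1W=\frac1{\varrho_1}+\frac l{\varrho_2}+O(z^{-2}).
\]
Hence
\[
2|\bH|^2-(n-1)|B|^2=\frac{(n-3)d}{\varrho_2(\varrho_2+d)}+O(z^{-2})\geq\frac{c\min\{a^2,z\}-C}{z^2}.
\]
This is positive when $a$ is large and $z\geq z_0$, with $z_0$ independent of $a$.

On $\{z\leq z_0\}$, the quantities $|B|$ and $|\bH|$ converge uniformly to those of the bowl as $a\to\infty$. The bowl has positive principal curvatures $\kappa_1$ and $\kappa_2$, of multiplicities $1$ and $l$. They satisfy $(r^{l+1}\kappa_2)_r=r^l|\bH|$, and $|\bH|$ decreases in $r$. So $\kappa_1\leq\kappa_2$, which gives $|B|^2\leq\frac1{n-2}|\bH|^2$. Since $\frac1{n-2}<\frac2{n-1}$ for $n\geq4$, the strict pinching holds everywhere when $a$ is large.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
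Suppose that $x$ is not flat. By Lemma \ref{lem:deriv}, $|\bH|>0$. By Lemma \ref{lem:blowdown} and Proposition \ref{prop:one}, a tangent flow at $-\infty$ is a plane or a round cylinder, with multiplicity one. In the first case the monotonicity formula would make $M$ flat, so it is a cylinder.

Colding and Minicozzi \cite{CM} proved that an ancient flow of finite entropy, one of whose tangent flows at $-\infty$ is a round cylinder of multiplicity one, is a flow of hypersurfaces in a fixed affine subspace. This subspace contains every $x(M)+t\vec v$, so it is parallel to $\vec v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigidity}]
(1) We have $\frac1{n-2}\leq a_n$ for $n\geq6$, and $a_n<\frac1{n-2}$ for $n=4,5$. By Theorem \ref{thm:free}, a non-flat translator as in the statement is a mean convex, uniformly $\frac1{n-2}$-pinched hypersurface. It is therefore uniformly $2$-convex. Such a translator is convex by Spruck and Sun \cite{SS}, noncollapsed by Bourni, Langford and Lynch \cite{BLL}, and hence a bowl by Haslhofer \cite{Ha}. This last deduction is the one made in the proof of \cite[Theorem 1.2]{IRR}.

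(2) The proof of Theorem \ref{thm:main} shows that $M_t$ is an ancient flow of hypersurfaces whose blow-down is $\mathbb S^k\times\R^{n-k}$, with multiplicity one and $k\geq n/2$. By Bamler and Lai \cite{BL}, such a flow is convex and noncollapsed. Up to a Euclidean factor it is a shrinking sphere, an ancient oval, a bowl, or a translator of \cite{HIMW}. The first two become extinct in finite time, whereas $M_t$ is eternal.
\end{proof}

\appendix

\section{Algebraic inequalities}\label{sec:algebra}

Let $A_\alpha$ be finitely many symmetric $m\times m$ matrices. Define $y$, $Q$, $U$ and $\cE$ from them as in Sections \ref{sec:prelim} and \ref{sec:shrinkers}. The observation on index pairs which opens the next proof is due to Lu \cite{Lu}.

\begin{lem}\label{lem:row}
If $y=1$ and $E$ is symmetric with $|E|=1$, then
\[
r(E)\doteq\sum_\alpha\bigl(|[E,A_\alpha]|^2+\langle E,A_\alpha\rangle^2\bigr)-1\leq2\Gamma(Q,E).
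\]
\end{lem}

\begin{proof}
Let $E=\operatorname{diag}(a_i)$, $o_{ij}=\sum_\alpha(A_\alpha)_{ij}^2$ and $q_i=Q_{ii}=\sum_jo_{ij}$. Then
\[
r(E)=\sum_{i\neq j}\bigl((a_i-a_j)^2-1\bigr)o_{ij}+\sum_\alpha\Bigl(\sum_ia_i(A_\alpha)_{ii}\Bigr)^2-\sum_io_{ii}.
\]
Call a pair $\{i,j\}$ \emph{large} if $(a_i-a_j)^2>1$. If there is none, then $r(E)\leq0$. The two entries of a large pair have opposite signs, and disjoint pairs satisfy $(a_i-a_j)^2+(a_k-a_l)^2\leq2$. So all large pairs share an index. We may assume that it is $1$, and that $a_1>0$.

Put $\epsilon_j=((a_1-a_j)^2-1)_+$, and assume that $\epsilon_2$ is the largest of these numbers. Set $\Pi=2\sum_j\epsilon_jo_{1j}$. Then
\[
\Pi\leq2q_1\epsilon_2,\qquad\Pi\leq\epsilon_2\leq2(a_1^2+a_2^2)-1 .
\]
For distinct $i,j>2$ we have $(a_i-a_j)^2-1\leq-\epsilon_2\leq-\Pi$. Moreover, the last displayed bound gives
\[
\frac{a_1^2+a_2^2}{1+\Pi}+\frac{1-a_1^2-a_2^2}{1-\Pi}\leq1,
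\]
where the second term is omitted if $\Pi=1$. By the Cauchy--Schwarz inequality,
\[
\sum_\alpha\Bigl(\sum_ia_i(A_\alpha)_{ii}\Bigr)^2\leq(1+\Pi)(o_{11}+o_{22})+(1-\Pi)\sum_{i>2}o_{ii}.
\]
Altogether,
\[
r(E)\leq\Pi\Bigl(1+o_{11}+o_{22}-\sum_{i,j>2}o_{ij}\Bigr)=2\Pi(q_1+q_2-o_{12}).
\]

On the other hand, if $\epsilon_j>0$ then $a_j<0$ and $\epsilon_j\leq2a_1|a_j|$. So $(a_1q_j-a_jq_1)^2\geq2\epsilon_jq_1q_j$, and \eqref{eq:Gamma} yields
\[
\Gamma(Q,E)\geq2q_1\sum_j\epsilon_jq_j\geq q_1\Pi+2q_1\epsilon_2(q_2-o_{12})\geq\Pi(q_1+q_2-o_{12}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:excess}
Suppose that $m$ is larger than a universal constant, and that the $A_\alpha$ and the symmetric matrix $E$ are trace-free. Then
\[
y\cE\leq(2+m^{-1/2})\sum\Gamma(U,A_\alpha),\qquad|E|^2\cE\leq4y\sum\Gamma(A_\alpha,E)+4\Gamma(U,E).
\]
\end{lem}

\begin{proof}
We may assume that $y=|E|=1$ and $\cE>0$. After an orthogonal change of the index $\alpha$, the $A_\alpha$ are mutually orthogonal and the numbers $s_\alpha=|A_\alpha|^2$ are nonincreasing. Then
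\begin{equation}\label{eq:pairs}
\cE=\sum_{\alpha\neq\beta}\bigl(|[A_\alpha,A_\beta]|^2-s_\alpha s_\beta\bigr)=\sum_{s_\alpha>0}s_\alpha\,r\Bigl(\frac{A_\alpha}{|A_\alpha|}\Bigr).
\end{equation}
Each term of the first sum is at most $s_\alpha s_\beta$. Put
\[
G=\sum\Gamma(U,A_\alpha),\qquad\Theta(E)=\sum\Gamma(A_\alpha,E)+\Gamma(U,E),\qquad\omega=1-\sum\langle A_\alpha,E\rangle^2 .
\]
Then $\omega\geq1-s_1$ and $r(E)=\omega-2\sum\Gamma(A_\alpha,E)$. For trace-free unit matrices, $\Gamma(Q,\cdot)=\Gamma(U,\cdot)+\frac1m$. So Lemma \ref{lem:row} and \eqref{eq:pairs} give
\[
\cE\leq2G+\tfrac2m,\qquad\omega\leq2\Theta(E)+\tfrac2m,\qquad\cE\leq1-s_1^2\leq2\omega-\omega^2 .
\]
This proves the first inequality when $G\geq2m^{-1/2}$, and the second when $\Theta(E)\geq m^{-1/2}$.

For the remaining cases we first bound $U$ from below. Both $A_\alpha^2$ and $Q-A_\alpha^2$ lie between $0$ and $Q$. Hence, for each $\alpha$,
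\[
\sum_{\beta\neq\alpha}|[A_\alpha,A_\beta]|^2\leq4\langle A_\alpha^2,Q-A_\alpha^2\rangle\leq4|Q|\min\{s_\alpha,1-s_\alpha\}\leq8|Q|s_\alpha(1-s_\alpha).
\]
So $\cE>0$ implies $|Q|>\frac18$. For large $m$ it follows that $|U|^2\geq\frac34|Q|^2\geq\frac1{100}$.

We claim that
\begin{equation}\label{eq:claim}
\Theta(E)\leq200m^{-1/2}\quad\Longrightarrow\quad\cE\leq Cm^{-1/4}\Theta(E).
\end{equation}
Let $\operatorname{sp}(V)$ be the difference between the extreme eigenvalues of $V$. Then $|[V,V']|$ is at most $\operatorname{sp}(V)$ times the norm of the component of $V'$ orthogonal to $V$. Since $\operatorname{sp}(U)\leq|Q|$, we have $\Gamma(U,E)\geq\frac14|Q|^2|E^\perp|^2$, where $E^\perp$ is the component of $E$ orthogonal to $U$. Hence $\pm E=Q/|Q|+O(m^{-1/4})$. As $Q\geq0$, this gives $\operatorname{sp}(E)\leq1+O(m^{-1/4})$, and so
\[
\Theta(E)\geq\bigl(1-\tfrac12\operatorname{sp}(E)^2\bigr)\omega\geq\tfrac13\omega .
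\]
Thus $1-s_1\leq3\Theta(E)$ and $A_1=\pm E+O(m^{-1/4})$. In particular $\operatorname{sp}(A_1)^2\leq s_1+O(m^{-1/4})$. Now \eqref{eq:pairs} gives $\cE\leq Cm^{-1/4}(1-s_1)+(1-s_1)^2$, which proves \eqref{eq:claim}.

The claim settles the second inequality. It also settles the first, on taking $E=U/|U|$, for which $\Theta(E)=G/|U|^2\leq100G$.
\end{proof}

\begin{lem}\label{lem:gradient}
Let $T^\alpha_{ijk}$ be symmetric in $i,j$, and let $d^\alpha$ be vectors. Set $N=|T^s|$, $S=\sqrt{3/2}\,|T^h|$, and
\begin{gather*}
\xi_k=(A_\alpha)_{ij}T^\alpha_{ijk},\qquad\xi'_k=(A_\alpha)_{ij}T^\alpha_{kji},\qquad a=A_\alpha d^\alpha,\\
P_{ijk}=(A_\alpha)_{il}T^\alpha_{ljk}+(A_\alpha)_{jl}T^\alpha_{ilk}.
\end{gather*}
Then
\[
\tfrac32\langle\xi,\xi'+a\rangle+2\{P\}-2|\xi'-a|^2\geq-y\bigl(\tfrac34N^2+3NS+\tfrac72S^2+\tfrac{28}5|d|^2\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{eq:hook}, the left-hand side equals
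\begin{equation}\label{eq:split}
\bigl[\tfrac38|\xi+\xi'+a|^2+2|P^s|^2-2|\xi'-a|^2\bigr]-\tfrac38|\xi-\xi'-a|^2-|P^h|^2 .
\end{equation}
We estimate the three terms in reverse order.

\emph{Third term.} We claim that $|P^h|\leq\sqrt y(\frac23N+\frac75S)$. By the triangle and Cauchy--Schwarz inequalities, it suffices to treat a single matrix $\operatorname{diag}(c_i)$ of norm one. Then $P_{ijk}=(c_i+c_j)T_{ijk}$, and different unordered triples of indices decouple. A triple $\{i,i,i\}$ does not contribute to $P^h$.

For a triple $\{i,i,k\}$, write $T_{iik}=u+2v$ and $T_{iki}=u-v$. On this block $N^2=3u^2$, $S^2=9v^2$, and
\[
|P^h|=\sqrt{\tfrac23}\,\bigl|(c_i-c_k)u+(5c_i+c_k)v\bigr|\leq\tfrac23N+\sqrt{\tfrac{52}{27}}\,S .
\]
For three distinct indices, write $c_i+c_j=(c_i+c_j+c_k)-c_k$. This shows that $T^s$ contributes at most $N/\sqrt3$ to $|P^h|$. Since $|c_i+c_j|\leq\sqrt2$, the part $T^h$ contributes at most $2S/\sqrt3$. The claim follows.

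\emph{Second term.} In any orthonormal frame,
\[
(\xi-\xi'-a)_1=\sum_{i>1}(A_\alpha)_{ij}(T^\alpha_{ij1}-T^\alpha_{1ji})-(A_\alpha)_{1j}d^\alpha_j .
\]
The two sums involve different rows of the $A_\alpha$. So \eqref{eq:hook} gives $|\xi-\xi'-a|^2\leq y(S^2+|d|^2)$.

\emph{First term.} Choose $e_1$ in the direction of $\xi'-a$. Then
\[
|\xi'-a|=\tfrac14(\xi+\xi'+a)_1+\tfrac14P_{111}+L,
\]
where
\[
L=\sum_{i>1}(A_\alpha)_{ij}\Bigl(\tfrac12T^\alpha_{1ji}+\tfrac14(T^\alpha_{1ji}-T^\alpha_{ij1})\Bigr)-\tfrac54(A_\alpha)_{1j}d^\alpha_j .
\]
We have $|P_{111}|\leq|P^s|$ and $\frac13+\frac1{16}+\frac35<1$. By the Cauchy--Schwarz inequality, the bracket in \eqref{eq:split} is therefore at least $-\frac{10}3L^2$.

The index triples $(1,j,i)$, $(j,i,1)$ and $(i,1,j)$, for $i>1$ and arbitrary $j$, are all distinct. On each such cycle $T^s$ is constant and $T^h$ has sum zero. Hence
\[
\sum_{i>1,\,j}|T^s_{1ji}|^2\leq\tfrac13N^2,\qquad\sum_{i>1,\,j}|T^h_{1ji}|^2\leq\tfrac23|T^h|^2=\tfrac49S^2 .
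\]
It follows that $L^2\leq y\bigl[(\frac1{2\sqrt3}N+\frac7{12}S)^2+\frac{25}{16}|d|^2\bigr]$.

In total, \eqref{eq:split} is at least $-y$ times
\[
\tfrac{10}3\bigl(\tfrac1{2\sqrt3}N+\tfrac7{12}S\bigr)^2+\bigl(\tfrac23N+\tfrac75S\bigr)^2+\tfrac38S^2+\tfrac{67}{12}|d|^2 .
\]
The coefficients of $N^2$, $NS$, $S^2$ and $|d|^2$ here are less than $0.73$, $2.99$, $3.47$ and $5.59$, respectively.
\end{proof}

\end{document}
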